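# Large families of space curves and surfaces of small degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the largest dimension of a family of integral curves of degree $d$ in $\mathbb P^3$ lying on no surface of degree less than $s$. We show that it is $d^2/2s+O(d)$, uniformly for $d\ge s(s+1)/2$. This extends, in asymptotic form, the results of Eisenbud and Harris for $s\le 2$. In particular, for large $s$ the complete intersections, which have the largest genus, do not form the largest family.

## §0 Introduction

We work over $\mathbb C$. A *family of curves of degree $d$* is an irreducible locally closed subvariety of the Hilbert scheme of $\mathbb P^3$ whose points are integral curves of degree $d$. Let $\delta(d,s)$ be the largest dimension of such a family whose general member lies on no surface of degree less than $s$. Halphen's problem asks for the largest genus of these curves. Our subject is the corresponding question for the number of parameters.

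**Problem 0.1.** *How large is $\delta(d,s)$?*

Eisenbud and Harris [E-H] treated $s=1$ and $s=2$. For large $d$ the extremal curves lie on planes and on quadrics respectively. For $d=s^2$, complete intersections of two surfaces of degree $s$ have the largest genus [G-P]. They depend on $s^3/3+O(s^2)$ parameters, and it has been suggested that they also form the largest family (see the discussion of curves in $\mathbb P^3$ in [Le]).

Here is our main result. Throughout, constants implied by $O(\cdot)$ are absolute.

**Theorem 0.2** (cf. Corollary 3.4). *There is an absolute constant $c$ such that, whenever $d\ge s(s+1)/2$,*
$$\frac{d^2}{2s}\ \le\ \delta(d,s)\ \le\ \frac{d^2}{2s}+cd. \tag{0.1}$$
*The lower bound already holds for families of smooth curves.*

Thus $\delta(s^2,s)=s^3/2+O(s^2)$, and the suggestion above fails for large $s$.

We do not determine the linear term in (0.1). Nor do we settle the range $d<s(s+1)/2$, although the upper bound remains valid for $s\le\frac32\sqrt d$.

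The number $d^2/2s$ is what the Hodge index theorem predicts for curves moving on one surface of degree $s$. The difficulty is that the surface moves too. When $s$ has the order of $\sqrt d$, the surfaces of degree $s$ have as many parameters, up to a constant, as the main term of (0.1). We deduce the upper bound from the following statement.

**Theorem 0.3** (cf. Theorem 3.2). *There is an absolute constant $c'\ge 6$ with the following property. If a family of curves of degree $d$ has dimension $\delta>\frac13d^{3/2}+c'd$, then its general member lies on a surface of degree at most $d^2/(2\delta-12d)$.*

The paper is organized as follows. In §1 we regard the generic plane section of a curve as a field extension of degree $d$. This extension has no intermediate fields, and in §2 we deduce from this a strengthening of Clifford's theorem, the "Square Root Theorem 2.1".

In §3 we prove Theorems 0.2 and 0.3. Suppose a family of dimension $\delta$ passes through $m$ general points and no more. If $\delta\ge 2m+2$, it is foliated, in codimension $m$, by subfamilies which sweep out surfaces. The gain over Clifford's theorem then pays for the $m$ transverse parameters. Otherwise we use the bound $m\le\frac16d^{3/2}+O(d)$, which is the content of §4. That bound rests on the Growth Lemma 5.1, whose proof is postponed to §5.

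Some related work should be mentioned. The number $m$ was studied by Perrin [P] through the normal bundle. The constant $\frac16$ is the one in the conjecture which Lehmann [Le] attributes to Perrin, and Lehmann obtained $3.54/6$. We need a constant at most $1/(4\sqrt2)$. We use the bound of §4 as a tool and claim no priority for it; we prove it in full because we know no published proof. Chen, Lazarsfeld and Moretti [C-L-M] apply Clifford's theorem to the determinant of the normal bundle to bound the genus of curves through general points. Theorem 2.1 belongs to the tradition of Castelnuovo's method. The sources of the other ingredients are given where they are used.

## §1 Some facts on space curves

Let $C\subset\mathbb P^3$ be an integral curve of degree $d$. Let $\tilde C$ be its normalization, of genus $g$, with canonical bundle $\omega$. Choose affine coordinates $x,y,z$ on the complement of a plane $X_0=0$ not containing $C$. For indeterminates $u_1,u_2$, put
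$$E=\mathbb C(C)(u_1,u_2),\qquad u_0=z-u_1x-u_2y,\qquad K=\mathbb C(u_0,u_1,u_2).$$
The generic plane $\Pi\simeq\mathbb P^2_K$ has equation $z=u_0+u_1x+u_2y$ and affine coordinates $x,y$. It meets $C$ in one closed point $\Gamma=\operatorname{Spec}E$ of degree $d$. In particular $E=K[x,y]$.

Set $U=K+Kx+Ky\subset E$. Dimensions of subspaces of $E$-vector spaces are taken over $K$, unless we write $\dim_E$.

For a vector bundle $\mathcal V$ on $\tilde C$, let $\mathcal V_E$ be its generic fibre tensored with $E$. We identify $\mathcal V(j)_E$ with $\mathcal V_E$ by means of $X_0$. Let $F_j(\mathcal V)\subset\mathcal V_E$ be the $K$-span of $H^0(\mathcal V(-j))$. Restriction to $\Gamma$ gives
$$\dim F_j(\mathcal V)=h^0(\mathcal V(-j))-h^0(\mathcal V(-j-1)),\qquad U\cdot F_{j+1}(\mathcal V)\subset F_j(\mathcal V). \tag{1.1}$$
By Riemann–Roch,
$$\dim F_0(\omega)=d+1-h^0(\mathcal O_{\tilde C}(1))\le d-1. \tag{1.2}$$

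**Definition 1.1.** A *chain* in an $E$-vector space is a sequence of $K$-subspaces $G_0\supset G_1\supset\cdots$ with $UG_{j+1}\subset G_j$ for all $j$.

**Lemma 1.2.** *If $A,B\subset E$ are nonzero $K$-subspaces, then $\dim AB\ge\min(d,\dim A+\dim B-1)$.*

*Proof.* The linear Kneser theorem for separable extensions [H-L-X] states that $\dim AB\ge\dim A+\dim B-[E':K]$, where $E'$ is the field $\{e\in E: eAB\subset AB\}$. The monodromy group of the general plane section is the full symmetric group [ACGH, Ch. III, §1]. Hence $E'=K$ or $E'=E$. ∎

The next lemma is a form of the Borel-fixedness of generic initial spaces (cf. [G]).

**Lemma 1.3.** *For any subspace $V\subset H^0(\mathcal V)$ there is a chain in $\mathcal V_E$ with $G_0=KV$ and $\sum_j\dim G_j=\dim_{\mathbb C}V$.*

*Proof.* Treat $u_0,u_1,u_2$ as independent over $\mathbb C(C)$, and put $h=z-u_0-u_1x-u_2y$. The ring $R=\mathbb C(C)[u_0,u_1,u_2]_{(h)}$ is a discrete valuation ring containing $K$, with residue field $E$. The space $V\otimes K$ embeds in the generic fibre of $\mathcal V$ tensored with $R$.

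Let $G_j$ consist of the residues of those $\tau$ for which $h^j\tau\in V\otimes K$. Then $G_0=KV$, and the dimensions add up to $\dim V$. The derivations $\partial/\partial u_i$ preserve $V\otimes K$. Applied to $h^{j+1}\tau$ they give, modulo $h^{j+1}$, the elements $-(j+1)h^j\tau$ multiplied by $1$, $x$ and $y$. So $UG_{j+1}\subset G_j$. ∎

For $\mu=1$ the following is a weak form of Laudal's lemma [La].

**Lemma 1.4.** *Let $P\in K[x,y]$ be irreducible of degree $k$ and vanish to order at least $\mu$ at $\Gamma$. If $k(k+1)<\mu^2d$, then some integral surface of degree $k$ has multiplicity at least $\mu$ along $C$.*

*Proof.* After scaling, $P$ is an irreducible element of
$$\mathbb C[u_0,u_1,u_2,x,y]=\mathbb C[x,y,z,u_1,u_2].$$
Let $D_1,D_2$ be the partial derivatives with respect to $u_1,u_2$ in the second system of variables. They preserve the prime ideal generated by the ideal of $C$. The localization at this prime is $\mathcal O_{\Pi,\Gamma}$, so $D_iP$ vanishes to order at least $\mu$ at $\Gamma$.

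In the first system, $D_1=\partial_{u_1}-x\partial_{u_0}$ and $D_2=\partial_{u_2}-y\partial_{u_0}$. Hence $D_iP$ has degree at most $k+1$ in $x,y$. Bézout's theorem forces $P\mid D_iP$, and so $D_iP=0$. Therefore $P\in\mathbb C[x,y,z]$, and it defines the required surface. ∎

Finally, let $T$ be a family of dimension $\delta$. After shrinking, $T$ is smooth and the normalizations of its members form a smooth family. For a general member $C$, let $N$ be the normal sheaf of $\tilde C\to\mathbb P^3$ modulo torsion. It is a bundle of rank two, $N(-1)$ is globally generated, and
$$\det N\subset\omega(4). \tag{1.3}$$

The characteristic map identifies the tangent space of $T$ at $C$ with a subspace $V\subset H^0(N)$. Indeed, along an integral curve of a vector field in its kernel, the curve in $\mathbb P^3$ would not move.

Let $m=m(T)$ be the largest integer such that
$$V\longrightarrow N|_{q_1}\oplus\dots\oplus N|_{q_m} \tag{1.4}$$
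is surjective for general $q_i\in\tilde C$. By generic smoothness, $m$ is the largest number of general points of $\mathbb P^3$ lying on a member of $T$ (cf. [P], [C-L-M, §1]). Clearly $\delta\ge2m$.

## §2 Square root theorem

**Theorem 2.1.** *Let $A$ be a line bundle on $\tilde C$ with $h^0(A)>0$ and $h^1(A)>0$. Then*
$$\sqrt{h^0(A)}+\sqrt{h^1(A)}\ \le\ \sqrt{g+2d}. \tag{2.1}$$

*Proof.* Put $B=\omega\otimes A^{-1}$. For $i\ge0$, let $a_i$, $b_i$ and $c_i$ be the dimensions of $F_i(A)$, $F_i(B)$ and $F_i(\omega)$. These sequences are non-increasing. By (1.1) their sums are $h^0(A)$, $h^1(A)$ and $g$.

We have $F_i(A)F_j(B)\subset F_{i+j}(\omega)$. So (1.2) and Lemma 1.2 give
$$a_i+b_j\le c_{i+j}+1\qquad\text{if } a_i,b_j>0. \tag{2.2}$$

Consider the plane regions
$$\mathcal A=\bigcup_{a_i>0}[i,i+1]\times[0,a_i],\qquad \mathcal B=\bigcup_{b_j>0}[j,j+1]\times[0,b_j],$$
of areas $h^0(A)$ and $h^1(A)$. By (2.2),
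$$\mathcal A+\mathcal B\subset\bigcup_{c_l>0}[l,l+2]\times[0,c_l+1].$$
The right side has area at most $(c_0+1)+\sum_{c_l>0}(c_l+1)$.

If $c_l>0$, then $ld\le2g-2\le d(d-3)$, so the sum has fewer than $d$ terms. Also $c_0+1\le d$. Thus the area is at most $g+2d$, and (2.1) follows from the Brunn–Minkowski inequality. ∎

**Corollary 2.2.** *Under the same assumptions,*
$$h^0(A)+\sqrt{h^0(A)h^1(A)}\ \le\ \tfrac12\deg A+d+\tfrac12 .$$

*Proof.* Square (2.1) and substitute $g=\deg A+1-h^0(A)+h^1(A)$. ∎

## §3 The dimension of a family of curves

**Proposition 3.1.** *Let $T$ be a family of curves of degree $d$ and dimension $\delta\ge2m+2$, where $m=m(T)$. Then its general member lies on an integral surface whose degree $\sigma$ satisfies*
$$\delta\le\frac{d^2}{2\sigma}+6d .$$

*Proof.* We use the notation at the end of §1.

**Step 1.** *There is a line subbundle $L\subset N$ such that $V'=V\cap H^0(L)$ has dimension $\delta-m$.*

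For general $q=(q_1,\dots,q_m)$, let $V_q$ be the kernel of (1.4). It has dimension $\delta-2m\ge2$. By the maximality of $m$, its sections lie in a line subbundle $L_q$.

We claim that $L_q$ does not depend on $q$. We may assume $m\ge1$. Let $W\subset V$ consist of the sections vanishing at $q_1,\dots,q_{m-1}$, so that $\dim W\ge4$. Evaluation at a general point of $\tilde C$ defines a two-dimensional subspace of $W^*$. These subspaces span $W^*$, and any two of them meet nontrivially, again by the maximality of $m$.

Lines in a projective space which meet pairwise are coplanar or concurrent. Since $\dim W\ge4$, our subspaces therefore contain a common vector $\lambda\ne0$. The sections in $\ker\lambda$ then lie in a line subbundle, and $\ker\lambda\supset V_q$ for general $q_m$. So $L_q$ is independent of $q_m$, and by symmetry of every $q_i$. Call it $L$.

Now $V_q$ is the space of sections in $V'$ vanishing at $m$ general points, and it is nonzero. Hence
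$$\dim V'=\dim V_q+m=\delta-m\ge m+2.$$

**Step 2.** *After shrinking $T$, the spaces $V'$ form an integrable subbundle of its tangent bundle.*

The construction of $V'$ is canonical, so it gives a subbundle over a Zariski open set. The obstruction to integrability is the linear map $\beta:\bigwedge^2V'\to V/V'$ induced by the Lie bracket.

The members near $C$ which pass through $q_1,\dots,q_m$ form a submanifold $S$ with tangent space $V_q$ at $C$. By Step 1, $S$ is everywhere tangent to our subbundle. So $\beta$ vanishes on $\bigwedge^2V_q$.

Let $e_{q_i}\in V'^*$ be evaluation at $q_i$. Every component $\beta'\in\bigwedge^2V'^*$ of $\beta$ then satisfies
$$\beta'\wedge e_{q_1}\wedge\dots\wedge e_{q_m}=0 .$$
As $q$ varies, the products $e_{q_1}\wedge\dots\wedge e_{q_m}$ span $\bigwedge^mV'^*$. Since $\dim V'\ge m+2$, we get $\beta'=0$.

**Step 3.** *The members of the local leaf $\Lambda$ through $C$ lie on one integral algebraic surface $Y$.*

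The total space of the normalized curves over $\Lambda$ maps to $\mathbb P^3$ with generic rank two. The same holds over $S\subset\Lambda$, because $V_q\neq0$. Since $S$ is an open piece of an algebraic subfamily, its members sweep out an integral algebraic surface $Y$.

Near a general point of $C$, the image of the total space over $\Lambda$ is a smooth surface germ, by the constant rank theorem. This germ is already filled by the members of $S$. So every member of $\Lambda$ near $C$ has an open piece on $Y$, and hence lies on $Y$. Put $\sigma=\deg Y$.

**Step 4.** Let $\tilde Y\to Y$ be a resolution, and replace $C$ by a general member of $\Lambda$. The normalizations of the nearby members of $\Lambda$ then lift to a holomorphic family of maps to $\tilde Y$. Therefore the sections in $V'$ come from the normal sheaf of $\tilde C\to\tilde Y$.

Let $A\subset L$ be the line bundle generated by $V'$, and let $C'$ be the image of $\tilde C$ in $\tilde Y$. Adjunction and the Hodge index theorem give
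$$\deg A\le2g-2-K_{\tilde Y}\cdot C'\le C'^2\le d^2/\sigma. \tag{3.1}$$

Put $M=N/L$. By (1.3), $M\subset\omega(4)\otimes A^{-1}$. Since $V/V'$ embeds in $H^0(M)$, we have
$$m\le h^1(A)+4d,\qquad m\le\delta-m\le h^0(A). \tag{3.2}$$

If $h^1(A)>0$, then (3.2) and Corollary 2.2 yield
$$\delta\le h^0(A)+\min\{h^0(A),h^1(A)\}+4d\le\tfrac12\deg A+5d+\tfrac12 .$$

Suppose $h^1(A)=0$. As $M(-1)$ is globally generated, $\deg M\ge d$, and so $\deg A\le2g-2+3d$. Hence
$$h^0(A)=\deg A+1-g\le\tfrac12\deg A+\tfrac32d,$$
while $m\le4d$.

In both cases $\delta\le\frac12\deg A+6d$, and (3.1) finishes the proof. ∎

**Theorem 3.2.** *Let $T$ be a family of curves of degree $d$ and dimension $\delta$. Then either $\delta\le\frac13d^{3/2}+O(d)$, or the general member lies on a surface whose degree $\sigma$ satisfies $\delta\le d^2/2\sigma+6d$.*

*Proof.* If $\delta\ge2m+2$, apply Proposition 3.1. Otherwise $\delta\le2m+1$, and we apply Theorem 4.1 (see §4). ∎

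This proves Theorem 0.3. We turn to the examples.

**Proposition 3.3.** *If $d\ge s(s+1)/2$, there is a family of smooth curves of degree $d$, of dimension at least $d^2/2s$, whose members lie on no surface of degree less than $s$.*

*Proof.* For $s=1$, take plane curves. For $s\ge2$, let $Y\subset\mathbb P^{s+1}$ be a smooth rational normal scroll of degree $s$, with hyperplane class $H$ and ruling $R$. Write $d=ks+r$ with $k\ge1$ and $0\le r<s$. The class $D=kH+rR$ is very ample of degree $d$, and
$$\dim|D|=(k+1)\Big(\frac{ks}2+r+1\Big)-1\ \ge\ \frac{k^2s}2+kr+\frac{ks}2\ \ge\ \frac{d^2}{2s}.$$

A general projection to $\mathbb P^3$ is a birational morphism from $Y$ onto its image. It embeds a given smooth member of $|D|$, and hence the general member. So we obtain a family of smooth curves of dimension $\dim|D|$.

A general plane pulls back to a curve $Z\simeq\mathbb P^1$ on $Y$, which maps birationally onto an integral plane curve of degree $s$. Since $H^1(Y,D-H)=0$, a general $C\in|D|$ cuts $d$ general points on $Z$.

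The ternary forms of degree $s-1$ restrict injectively to $Z$, and their space has dimension $s(s+1)/2\le d$. So no plane curve of degree less than $s$ contains these $d$ points. An integral surface of degree less than $s$ through the image of $C$ would cut out such a curve. ∎

**Corollary 3.4.** *If $s\le\frac32\sqrt d$, then $\delta(d,s)\le d^2/2s+O(d)$. If $d\ge s(s+1)/2$, then (0.1) holds.*

*Proof.* For $s\le\frac32\sqrt d$ we have $\frac13d^{3/2}\le d^2/2s$, so the first claim follows from Theorem 3.2. If $d\ge s(s+1)/2$, then $s<\sqrt{2d}<\frac32\sqrt d$, and Proposition 3.3 supplies the lower bound. ∎

## §4 Bounding the number of general points

**Theorem 4.1.** *Every family $T$ of curves of degree $d$ satisfies $m(T)\le\frac16d^{3/2}+O(d)$.*

For $\mu=1,2$ we consider the following condition.

$(H_\mu)$ Every nonzero polynomial in $K[x,y]$ vanishing to order at least $\mu$ at $\Gamma$ has degree at least $\mu(\sqrt d-1)$.

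For a $K$-subspace $G$ of an $E$-vector space $W$, put
$$\alpha(G)=\max_{W'}\frac{\dim(G\cap W')}{\dim_EW'},$$
where $W'$ runs over the nonzero $E$-subspaces of $W$.

**Lemma 4.2.** *Let $r\in\{1,2\}$, and assume $(H_\mu)$ for $\mu\le r$. Every chain in $E^r$ with $\alpha(G_0)\le d/2$ satisfies*
$$\sum_j\dim G_j\le r\big(\tfrac16d^{3/2}+400d\big).$$

*Proof.* Put $\alpha_j=\alpha(G_j)$. Let $j\ge1$ with $\alpha_j>0$, and let $W'$ attain the maximum for $G_j$. We have $U(G_j\cap W')\subset G_{j-1}\cap W'$. The Growth Lemma 5.1 (see §5), applied to $G_j\cap W'\subset W'$, gives
$$\alpha_{j-1}-\alpha_j\ge\max\{\tfrac12,\ \sqrt{2\alpha_j}-14\}.$$
Distinguishing the cases $\sqrt{2\alpha_j}\le28$ and $\sqrt{2\alpha_j}>28$, we obtain
$$\alpha_j\le(\alpha_{j-1}-\alpha_j)\big(\sqrt{\alpha_j/2}+784\big)\le\int_{\alpha_j}^{\alpha_{j-1}}\big(\sqrt{a/2}+784\big)\,da .$$
Hence $\sum_{j\ge0}\alpha_j\le\frac12d+\frac16d^{3/2}+392d$. Finally, $\dim G_j\le r\alpha_j$. ∎

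*Proof of Theorem 4.1.* Let $t$ be the least positive integer with $t(t+1)\ge d$. Then $|t-\sqrt d|<1$. Let $C$ be a general member of $T$.

If $C$ lies on a surface of degree less than $t$, so do $m$ general points. Then $m<\binom{t+2}3$, and we are done.

We may therefore assume, by Lemma 1.4, that no nonzero polynomial of degree less than $t$ vanishes at $\Gamma$. In particular $(H_1)$ holds.

**Case 1.** *The general $C$ lies in the singular locus of an integral surface of degree $k<2t$.*

Take an irreducible variety of such pairs (curve, surface) which dominates $T$. Its projection to the space of surfaces has finite fibres, because the curve is a component of the singular locus.

Suppose a form $P_\varepsilon$ is singular along $C_\varepsilon$. Differentiating $P_\varepsilon(q_\varepsilon)=0$ for $q_\varepsilon\in C_\varepsilon$ shows that $\partial P_\varepsilon/\partial\varepsilon$ vanishes on $C_\varepsilon$. By generic smoothness, and then by restriction to $\Pi$,
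$$2m\le\delta\le h^0(\mathcal I_C(k))\le\sum_{j=t}^{2t}h^0(\Pi,\mathcal I_\Gamma(j)).$$

Taking orthogonal complements for the trace form of $E/K$, we have
$$h^0(\mathcal I_\Gamma(j))=\binom{j+2}2-d+\dim(U^j)^\perp .$$
The spaces $G_j=(U^{t-1+j})^\perp$ form a chain with $\dim G_0=d-t(t+1)/2\le d/2$. So Lemma 4.2 with $r=1$ gives
$$2m\le\tfrac76t^3-td+\tfrac16d^{3/2}+O(d)=\tfrac13d^{3/2}+O(d).$$

**Case 2.** *The general $C$ lies in no such singular locus.*

Then $(H_2)$ holds. Indeed, by $(H_1)$, a polynomial of degree less than $2(\sqrt d-1)$ has at most one irreducible factor vanishing at $\Gamma$, counted with multiplicity. If that factor vanished doubly, Lemma 1.4 would put us in Case 1.

Write $F_j=F_j(N)$. By (1.2) there is a nonzero $K$-linear form $\tau$ on $\omega_E$ which kills $F_0(\omega)$. By (1.3), $F_2$ is isotropic for the nondegenerate form $\tau(n\wedge n')$ on $N_E$. Thus $\dim F_2\le d$.

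If $\alpha(F_3)\le d/2$, then (1.1) and Lemma 4.2 give
$$2m\le h^0(N)\le6d+\sum_{j\ge3}\dim F_j\le\tfrac13d^{3/2}+O(d).$$

Otherwise there is an $E$-line $\ell\subset N_E$ with $\dim(F_3\cap\ell)>d/2$. The image of $F_2$ in $N_E/\ell$ then has dimension less than $d/2$.

The derivations $D_i=\partial/\partial u_i$ of $E$ over $\mathbb C(C)$, for $i=1,2$, act on $N_E$. Since $D_iK\subset U$, we have $D_iF_3\subset UF_3\subset F_2$. The map $\ell\to N_E/\ell$ induced by $D_i$ is $E$-linear. By the dimensions just found it is not injective, so it is zero. Hence $\ell=L_E$ for a line subbundle $L\subset N$.

Put $M=N/L$, and let $V''$ be the image of $H^0(N(-3))$ in $H^0(M(-3))$. Then $\dim KV''<d/2$. Lemmas 1.3 and 4.2 give $\dim V''\le\frac16d^{3/2}+400d$.

By (1.4), the image of $H^0(N)$ in $H^0(M)$ has dimension at least $m$. Therefore $m\le\dim V''+6d$. ∎

## §5 A lemma on the growth of subspaces

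It remains to prove the statement on which Lemma 4.2 depends.

**Lemma 5.1** (Growth Lemma). *Let $W$ be an $E$-vector space of dimension $r\in\{1,2\}$, and assume $(H_\mu)$ for $\mu\le r$. Let $F\subset W$ be a nonzero $K$-subspace with $\dim F=r\alpha$, where $\alpha=\alpha(F)\le d/2$. Then*
$$b:=\dim UF-\dim F\ \ge\ \max\{1,\ r\sqrt{2\alpha}-14\}.$$

In this section all sheaves are on $\Pi$. We regard $E$-vector spaces as sheaves supported at $\Gamma$. We first need an estimate for sections.

**Lemma 5.2.** *Let $\mathcal G$ be a torsion-free sheaf, generically generated by its global sections, with $c_1(\mathcal G)=e$.*

1) *We have $h^0(\mathcal G(-1))\le e(e+1)/2$.*

2) *Let $\mathcal G(-1)\to W'$ be a map of sheaves, where $r'=\dim_EW'\in\{1,2\}$, and let $\gamma\ge0$. Suppose that the image of $H^0(\mathcal G(-1))$ in every $E$-quotient $W''$ of $W'$ has dimension at least $\gamma\dim_EW''$. If $r'=2$, suppose also that $\mathcal G$ is locally free at $\Gamma$. Then $e\ge r'\sqrt{2\gamma}-2$.*

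*Proof.* On a general line, $\mathcal G$ splits as $\bigoplus\mathcal O(e_i)$ with $e_1\ge e_2\ge\dots\ge0$ and $\sum e_i=e$. Restricting the successive negative twists to this line gives
$$h^0(\mathcal G(-1))\le\sum_i\frac{e_i(e_i+1)}2\le\frac{e(e_1+1)}2 .$$
This proves 1), and 2) for $r'=1$.

Let $r'=2$. If $e_1\le(e+1)/2$, then $2\gamma\le e(e+3)/4$, which suffices.

Otherwise $\mathcal G$ has rank one or $e_1\ge e_2+2$. The Grauert–Mülich theorem [O-S-S, Ch. II, Theorem 2.1.4] says that a gap of at least two in the generic splitting type is induced by a subsheaf. Thus $H^0(\mathcal G^{\vee\vee}(-e_1))\ne0$ over $\overline K$, and hence over $K$. So $\mathcal G$ has a saturated subsheaf $\mathcal L$ of rank one with $c_1(\mathcal L)>e/2$.

This subsheaf is reflexive, hence invertible, at $\Gamma$. Its image in $W'$ therefore lies in an $E$-line $\ell$. Applying 1) to $\mathcal G/\mathcal L$ and using the quotient $W'/\ell$, we get $e/2\ge\sqrt{2\gamma}-\frac12$. ∎

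*Proof of Lemma 5.1.* If $b=0$, then $F$ is a module over $K[x,y]=E$, contrary to $\alpha\le d/2$. So $b\ge1$. We may assume $b\le2\sqrt d$, since otherwise there is nothing more to prove.

Linear forms on $\Pi$ act on $W$ through $U$. The inclusion $\Omega^1(1)\subset H^0(\mathcal O(1))\otimes\mathcal O$ gives the Koszul resolution, as in Beilinson's construction,
$$0\to W\otimes_K\mathcal O(-1)\to W\otimes_K\Omega^1(1)\to W\otimes_K\mathcal O\to W\to0 .$$
Restricting the middle map, we define $\mathcal H$ and $\mathcal M$ by
$$0\to\mathcal H\to F\otimes\Omega^1(1)\to UF\otimes\mathcal O\to\mathcal M\to0. \tag{5.1}$$

The sheaf $\mathcal H$ is reflexive, hence locally free, and it lies in $W\otimes\mathcal O(-1)$. So $\mathcal E=\mathcal H^\vee(-1)$ is generically generated by its global sections.

Since $\dim F=r\alpha(F)$, the space $F$ spans $W$ over $E$. Hence there is a surjection $\mathcal M\to W$, and the composite $UF\to H^0(\mathcal M)\to W$ is the inclusion. As $\Omega^1(1)$ has no cohomology, (5.1) gives $H^1(\mathcal M)=0$ and an exact sequence
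$$UF\longrightarrow H^0(\mathcal M)\overset{\partial}{\longrightarrow}H^2(\mathcal H). \tag{5.2}$$

Let $\mathcal T$ be the torsion subsheaf of $\mathcal M$, let $\mathcal T_0\subset\mathcal T$ be its largest subsheaf of finite length, and put $\mathcal G=\mathcal M/\mathcal T$. Let $W_0\subset W_1\subset W$ be the images of $\mathcal T_0$ and $\mathcal T$. Write $r_0,r_1,r_2$ for the $E$-dimensions of $W_0$, $W_1/W_0$ and $W/W_1$.

Twisting (5.1) by $\mathcal O(1)$ and taking degrees, we find
$$b=\beta_0+\beta_1+\beta_2,\qquad \beta_0=c_1(\mathcal E),\quad\beta_1=c_1(\mathcal T),\quad\beta_2=c_1(\mathcal G(1)). \tag{5.3}$$
All three terms are nonnegative. We estimate each $\beta_i$, and in doing so may assume $r_i>0$.

**(i) $\beta_2\ge r_2\sqrt{2\alpha}-2$.**

The image of $F$ in any $E$-quotient $W''$ of $W$ has dimension at least $\alpha\dim_EW''$. So Lemma 5.2 applies to $\mathcal G(1)$ with $\gamma=\alpha$, unless $r_2=2$ and $\mathcal G$ is not locally free at $\Gamma$.

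In that case we use $H^1(\mathcal G)=0$, which follows from $H^1(\mathcal M)=H^2(\mathcal T)=0$. It gives
$$h^0(\mathcal G^{\vee\vee})\ge h^0(\mathcal G)+d\ge4\alpha .$$
Now apply Lemma 5.2, 1) to $\m{\mathcal G}^{\vee\vee}(1)$.

**(ii) $\beta_1\ge r_1\sqrt{2\alpha}-2$.**

The sheaf $\mathcal T/\mathcal T_0$ is pure of dimension one, so it is locally presented by a square matrix. The determinants define a curve of degree $\beta_1$. The sheaf surjects onto $W_1/W_0$, so the matrix has corank at least $r_1$ at $\Gamma$. Thus the curve has multiplicity at least $r_1$ there, and $(H_{r_1})$ gives $\beta_1\ge r_1(\sqrt d-1)$.

**(iii) $\beta_0\ge r_0\sqrt{2\alpha}-10$.**

Put $\gamma=\max\{0,d/2-b\}$. Since $b\le2\sqrt d$, we have $\sqrt{2\gamma}\ge\sqrt d-4$. So it suffices to prove
$$\beta_0\ge r_0\sqrt{2\gamma}-2, \tag{5.4}$$
and we may assume $\gamma>0$.

Let $\mathcal T_\Gamma$ be the part of $\mathcal T_0$ supported at $\Gamma$, and let $\lambda\ge r_0$ be its length. By (5.2), the kernel of $\partial$ on $H^0(\mathcal T_\Gamma)$ embeds in $UF\cap W_0$, which has dimension at most $r_0d/2+b$. Serre duality gives
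$$h^0(\mathcal E(-1))\ge h^0(\mathcal E(-2))=h^2(\mathcal H)\ge\lambda d-r_0d/2-b .$$
If $r_0=1$, the right side is at least $\gamma$. If $r_0=2$ and $\lambda\ge3$, it is at least $4\gamma$. In both cases Lemma 5.2, 1) yields (5.4).

There remains the case $r_0=\lambda=2$, in which $\mathcal T_\Gamma\simeq W$. The map $\partial|_W$ is multiplication by a class in $\operatorname{Ext}^2(W,\mathcal H)$. By Serre duality, this class is a $K$-linear form $\eta$ on $W\otimes_E\mathcal E(-2)|_\Gamma$. The rule
$$v\longmapsto\big(w\mapsto\eta(w\otimes v|_\Gamma)\big)$$
defines a map of sheaves $\mathcal E(-2)\to\operatorname{Hom}_K(W,K)$. On global sections it is the transpose of $\partial|_W$.

For a nonzero $E$-subspace $W'\subset W$, the image of $H^0(\mathcal E(-2))$ in $\operatorname{Hom}_K(W',K)$ therefore has dimension
$$\operatorname{rank}\partial|_{W'}\ \ge\ d\dim_EW'-\dim(UF\cap W')\ \ge\ \gamma\dim_EW'.$$
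Multiplication by $X_0$ embeds $\mathcal E(-2)$ in $\mathcal E(-1)$ and is an isomorphism at $\Gamma$, so our map extends to $\mathcal E(-1)$. As $\mathcal E$ is locally free, Lemma 5.2, 2) gives (5.4).

Since $r_0+r_1+r_2=r$, adding (i), (ii) and (iii) in (5.3) proves the lemma. ∎
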